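\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Global nonfeedback control of a driven soliton by a point source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped $\phi^4$ soliton on the whole line, pinned by an
inhomogeneity and driven by an arbitrary localized force. We prove that one
sinusoidal force of sufficiently large amplitude and frequency, acting at a
single point and without feedback, makes {\it all} finite-energy solutions
converge exponentially to the same motion. Unless the damping is large, the
rate can be brought arbitrarily close to the best that any additive
nonfeedback control can give. With an additional slow localized force this
motion follows a prescribed soliton wave-form, up to a fast ripple. A burst of
finite duration sends any bounded set of initial states into the basin of a
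given stable geometrical resonance.
\end{abstract}
\maketitle

Solitons in inhomogeneous media \cite{Kivshar89,Gonzalez92}, the suppression
of chaos without feedback \cite{Braiman} and geometrical resonance (GR)
\cite{Chacon} were brought together by Gonz\'alez, Mello, Reyes and Guerrero
\cite{GMRG}. They proposed to regularize a chaotic $\phi^4$ soliton with a weak
localized periodic force. The force is tuned to the drive through an averaged
energy balance, and its effect was shown numerically. That argument does not
establish that the controlled motion is stable, and it does not tell which
initial states reach it.

In this letter we construct a localized nonfeedback control for the same
equation and prove that it works for every initial state. It needs no tuning,
it can act at one point, and the only information it uses about the drive is an
upper bound. The point source radiates a fast wave, which the nonlinearity
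turns into a restoring force over the whole region where the drive acts. We
then use this force to impose the shape of the motion and to capture the
soliton into a GR. The control is strong, and we show that this cannot be
avoided in a global result. In the capture scheme, however, it is needed only
for a finite time. All the proofs concern the full field equation.

The system is
\begin{equation}
\phi_{tt}-\phi_{xx}+\gamma\phi_t-\tfrac12(\phi-\phi^3)=F(x)+q(x,t)+F_c(x,t),
\qquad x\in\mathbb R,\quad t\ge0, \label{model}
\end{equation}
where $\gamma>0$, $F$ is the inhomogeneity, $q$ is the drive and $F_c$ is the
control. We assume only that $F$ and $q$ are measurable and that, for some
$A>1$,
\begin{equation}
|F(x)+q(x,t)-f\tanh x|\le Q(x),\qquad Q\in L^2(\mathbb R),\qquad
f\equiv\tfrac12A(A^2-1). \label{hyp}
\end{equation}
This includes the control problem of Ref.~\cite{GMRG},
\[
F=f\tanh(Bx)+\tfrac12A(4B^2-A^2)\frac{\sinh(Bx)}{\cosh^3(Bx)},\qquad
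q=-\frac{P_0\cos(\omega t)}{\cosh^2(Bx)},
\]
for all $A>1$, $B>0$, $P_0$ and $\omega$, in the monostable and in the bistable
case. Aperiodic drives are allowed too.

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$ and
$\|v\|_E^2=\|v\|^2+\|v_x\|^2+\|v_t\|^2$. A solution always means a
finite-energy solution: $(\phi-A\tanh x,\phi_t)$ is continuous in time with
values in $H^1\times L^2$. It may contain any number of additional
soliton-antisoliton pairs. Bounded sets of initial states refer to this space.

The control is
\begin{equation}
F_c=[2S'(t)+\gamma S(t)]\,\rho(x)+F_s(x,t),\qquad
S(t)=a\,\vartheta(t)\sin(\Omega t), \label{control}
\end{equation}
with $a>0$ and $\Omega\ge1$. Here $\rho=\delta(x)$, or more generally $\rho$ is
any nonnegative profile of unit area supported in $|x|\le\Omega^{-2}$. The
source can be placed anywhere, because a translation only changes $Q$ in
(\ref{hyp}). For a permanent control $\vartheta\equiv1$, and the first term is
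a sinusoid of amplitude $a\sqrt{4\Omega^2+\gamma^2}$. For a burst
$\vartheta(t)=\vartheta_0(t-T)$, where $\vartheta_0$ is a fixed smooth
nonincreasing function equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. The
slow force $F_s$ is specified below.

Define the {\it carrier} $W$ and the {\it induced mass} $m$ by
\begin{equation}
W=\rho*W_0,\qquad W_0=e^{-\gamma|x|/2}S(t-|x|),\qquad
m=\tfrac34a^2\vartheta^2(t-|x|)\,e^{-\gamma|x|}, \label{carrier}
\end{equation}
where $*$ is convolution in $x$. Direct differentiation gives
\begin{equation}
(\partial_t+\gamma/2)^2W-W_{xx}=(2S'+\gamma S)\rho . \label{tele}
\end{equation}
For $\vartheta\equiv1$ we have $m=\mu(|x|-L)$, with $\mu(X)=e^{-\gamma X}$ and
$L=\gamma^{-1}\ln(3a^2/4)$. Near $|x|=L$, where the induced mass fades, the
field will take the shape of the {\it wall} $U(X)$, constructed below, which
satisfies
\begin{equation}
-U''+(\mu-\tfrac12)U+\tfrac12U^3=f,\qquad 0<U\le A,\qquad
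U(-\infty)=0,\quad U(+\infty)=A. \label{wall}
\end{equation}

We call a $C^2$ function $\psi(x,t)$ {\it admissible} if $\psi-A\tanh x$ and
its derivatives of first and second order are bounded by
$\mathrm{const}/(1+|x|)$. An example is the GR wave-form of Ref.~\cite{GMRG},
\begin{equation}
\phi_{GR}=A\tanh(Bx)+\frac{h_{00}\cos(\omega_0t+\theta_0)}{\cosh^\Lambda(Bx)},
\qquad \Lambda(\Lambda+1)=\frac{3A^2}{2B^2},\quad\Lambda>0, \label{GR}
\end{equation}
with any amplitude and frequency. Finally, fix $\varepsilon>0$ and a rate
$\kappa$ such that
\begin{equation}
0<\kappa<\gamma/2,\qquad \kappa(\gamma-\kappa)<\Gamma_*\equiv3(f/2)^{2/3}.
\label{rate}
\end{equation}
We prove the following three statements.

{\it (I) Point control. Let $\vartheta\equiv1$, $F_s=0$ and
$\psi=\tanh(x)\,U(|x|-L)$. There is $a_0$, and for each $a\ge a_0$ there is
$\Omega_0(a)$, such that for $\Omega\ge\Omega_0(a)$ all solutions $\phi$,
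$\phi_1$, $\phi_2$ of Eq.~(\ref{model}) satisfy
\begin{align}
\|(\phi_1-\phi_2)(t)\|_E&\le Me^{-\kappa t}\|(\phi_1-\phi_2)(0)\|_E
&&(t\ge0),\label{contr}\\
|\phi-W-\psi|&\le\varepsilon &&(x\in\mathbb R,\ t\ge t_*).\label{track}
\end{align}
The thresholds $a_0$ and $\Omega_0$ are independent of the initial states and
depend on $F$ and $q$ only through $A$ and $Q$. The numbers $M$ and $t_*$ are
uniform on bounded sets of initial states.}

{\it (II) Shape control. The same holds for every admissible $\psi$ if
$\vartheta\equiv1$ and $F_s=m\psi$. The thresholds then depend also on $\psi$.}

{\it (III) Capture. Let $\psi$ be an admissible solution of Eq.~(\ref{model})
with $F_c=0$. Suppose that it is linearly stable, in the sense that for some
$M_0,\kappa_0>0$ the solutions of the linearized equation obey
$\|Y(t)\|_E\le M_0e^{-\kappa_0(t-s)}\|Y(s)\|_E$ for $t\ge s\ge0$. Then there
are $a$ and $\Omega$ with the following property. For every bounded set of
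initial states there are times $T<T'$ such that the burst (\ref{control}) with
$F_s=m\psi$, followed by $F_c=0$ for $t\ge T'$, makes $\|\phi-\psi\|_E$ tend to
zero exponentially for all the states of the set.}

Inequality (\ref{contr}) excludes chaos and also the coexistence of attractors.
Suppose that $q$ and $\psi$ have period $T_0$ and that $\Omega$ is a multiple
of $2\pi/T_0$. Applying (\ref{contr}) to $\phi(x,t)$ and $\phi(x,t+T_0)$, we
see that the states at the times $nT_0$ form a Cauchy sequence. Hence there is
exactly one $T_0$-periodic solution, and it attracts all the others.

In (III) a weak GR control can be counted as a part of $q$. For instance, let
$\omega_0^2=B^2\Lambda-\frac12>0$, which is the lowest eigenvalue of the
stability problem for the static soliton \cite{GMRG}. Then (\ref{GR}) is an
exact solution for a force $q=\gamma\partial_t\phi_{GR}+O(h_{00}^2)$. For small
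$h_{00}$ it inherits the linear stability of the static soliton, so (III)
applies to it.

The proof has four steps: a bound uniform in $\Omega$, the removal of the fast
terms, the global relaxation of the averaged field, and the contraction.
Constants $K$ are independent of $a$, $\Omega$, $T$ and the initial state.
Constants $C$ are of the same kind, except that they may depend on $a$.
``Eventually'' means after a time that is uniform on bounded sets of initial
states. The first two steps hold both for the permanent control and for the
burst.

We begin with the {\it bound uniform in the frequency}. By (\ref{tele}), the
field $u=\phi-W$ satisfies
\begin{equation}
u_{tt}-u_{xx}+\gamma u_t+(m-\tfrac12)u+\tfrac12u^3+N(u)=F+q+F_s, \label{ueq}
\end{equation}
where $N(u)=n_0+n_1u+n_2u^2$ and
\[
n_0=\tfrac12W^3-(\tfrac12+\tfrac14\gamma^2)W,\qquad
n_1=\tfrac32W^2-m,\qquad n_2=\tfrac32W .
\]
The nonlinearity is locally Lipschitz in $H^1$. Thus the solution exists and is
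unique as long as $u$ stays bounded, and the multiplier identities below are
justified by the usual approximation with smooth data and forces.

We will use twice the following weighted energy argument, which is standard for
extended systems (see, e.g., Ref.~\cite{Gallay}). Suppose that three densities
$e$, $j$ and $D\ge0$ obey
\begin{equation}
e_t-j_x\le-\tfrac14\gamma D+C_0(1+Q^2),\qquad
e\ge\tfrac14D-C_0,\qquad |e|+|j|\le C_0(1+D). \label{local}
\end{equation}
Put $\beta=\gamma/(8C_0)$ and $I=\int e\,\exp(-\beta|x-x_0|)\,dx$. An
integration by parts gives $I'\le-\beta I+\mathrm{const}$. Therefore
$\sup_{x_0}\int_{x_0}^{x_0+1}D\,dx$ is bounded for all times, and eventually it
is below a constant determined by $\gamma$, $C_0$ and $\|Q\|$.

Write Eq.~(\ref{ueq}) as
\[
u_{tt}-u_{xx}+\gamma u_t+\tfrac12u^3+\tfrac32Wu^2=R,\qquad
|R|\le Q+C(1+|u|).
\]
The ordinary energy does not give (\ref{local}). The work $Wu^2u_t$ can exceed
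the dissipation, and integrating it by parts produces $W_t=O(a\Omega)$. The
remedy is to differentiate the carrier only along its own rays. We use the
multiplier $u_t+bu_x+cu$, of Morawetz type \cite{Morawetz}, with
\[
b=(1-\alpha)\tanh(9ax),\qquad c=\tfrac12\gamma+\tfrac38b',\qquad
\alpha=\min\{\tfrac12,\gamma^2/(18a^2)\}.
\]
It gives the identity
\begin{equation}
e_t-j_x=-\gamma D-b'\left(\tfrac18u_t^2+\tfrac78u_x^2+\tfrac1{16}u^4\right)
-\tfrac32(1-|b|)Wu^2u_t+J, \label{ident}
\end{equation}
where
\begin{align*}
D&=\tfrac12(u_t^2+u_x^2)+bu_tu_x+\tfrac14u^4
\ \ge\ \tfrac12\alpha(u_t^2+u_x^2)+\tfrac14u^4,\\
e&=D-\tfrac18u^4+c\,(uu_t+\tfrac12\gamma u^2)+\tfrac12|b|Wu^3,\\
j&=u_tu_x+b\,(\tfrac12u_t^2+\tfrac12u_x^2-\tfrac18u^4)+cuu_x-\tfrac12bWu^3,\\
J&=\tfrac12\left(|b|W_t+bW_x+b'W-3cW\right)u^3-c'uu_x+R\,(u_t+bu_x+cu).
\end{align*}
Since $|W|\le a$ and $1-|b|\le\alpha+b'/(9a)$, the third term on the right of
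(\ref{ident}) is at most
\[
\left(\tfrac32a\alpha+\tfrac16b'\right)u^2|u_t|
\le\tfrac12\gamma D+b'\left(\tfrac18u_t^2+\tfrac1{16}u^4\right).
\]
For $|x|>\Omega^{-2}$ we have exactly $|b|W_t+bW_x=-\frac12\gamma|b|W$. For
$|x|\le\Omega^{-2}$ we have $|b|\le9a\Omega^{-2}$ and
$|W_t|+|W_x|\le C\Omega$. So the coefficient of $u^3$ in $J$ is bounded by $C$,
and Young's inequality gives $|J|\le\frac14\gamma D+C(1+Q^2)$. It also gives
the last two conditions in (\ref{local}). We conclude that solutions are global
and that, from some time $t_0$ on,
\begin{equation}
|u|\le C,\qquad \sup_{x_0}\int_{x_0}^{x_0+1}(u_t^2+u_x^2)\,dx\le C .
\label{ubound}
\end{equation}
Because $u$ is bounded, Gronwall's inequality also controls
$\|u-A\tanh x\|_E$ on finite time intervals, uniformly on bounded sets of
initial states.

Before the second step we construct the wall. The constants $0$ and $A$ are a
subsolution and a supersolution of the differential equation (\ref{wall}), so
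it has a solution with $0\le U\le A$. This solution is positive, since at a
zero we would have $U''=-f<0$. We have
\[
(A-U)''=\tfrac12(A^2+AU+U^2-1)(A-U)-\mu U,
\]
and the coefficient of $A-U$ is at least $f/A>0$. By the maximum principle
$A-U$ decays exponentially at $+\infty$, and then so does $U'$. For large
negative $X$ the function $Ke^{\gamma X}$ is a supersolution of
$-U''+(\mu-\frac12)U=f$, which gives $U\le Ke^{\gamma X}$. It follows that
$U''$ and $U'$ are bounded on $\mathbb R$.

To treat (I) and (II) together, {\it in case (II) we let $U$ denote the
constant $A$}. In both cases $-U''+(\mu-\frac12)U+\frac12U^3\ge f$. Expanding
$\int(w'-wU'/U)^2dX\ge0$ and integrating by parts, we obtain
\begin{equation}
\mathcal B(w)\equiv\int\left[w'^2+(\mu-\tfrac12+\tfrac12U^2)w^2\right]dX
\ge\int\frac fU\,w^2dX\ge\frac fA\|w\|^2 . \label{form}
\end{equation}
Consequently $\mathcal B(w)\ge K^{-1}\int[w'^2+(1+\mu)w^2]\,dX$.

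The force that is left unbalanced by the reference motion $\psi$ is
\[
g_0=F+q+F_s-\left[\psi_{tt}-\psi_{xx}+\gamma\psi_t+(m-\tfrac12)\psi
+\tfrac12\psi^3\right].
\]
In case (I) $\psi_x$ is continuous at $x=0$, and by (\ref{wall}) the bracket
equals $f\tanh x+O(\cosh^{-2}x)$, uniformly in $a$. In case (II) the term
$m\psi$ cancels $F_s$. Hence $|g_0|\le Q+K/(1+|x|)$ in both cases, and $g_0=0$
in case (III).

Next we {\it remove the fast terms}. We have
$|W-W_0|\le C\Omega^{-1}e^{-\gamma|x|/2}$. If $W$ is replaced by $W_0$, each
$n_k$ becomes a finite sum of nonzero harmonics of $\Omega(t-|x|)$ with slow
amplitudes. Therefore
\begin{equation}
n_k=\partial_ts_k+r_k,\qquad
|n_k|+\Omega|s_k|+\Omega|r_k|\le Ce^{-\gamma|x|/2}, \label{fast}
\end{equation}
and for any function $p$
\begin{equation}
n_kp=\partial_t(s_kp)-s_kp_t+r_kp. \label{parts}
\end{equation}
The inverse of $(\partial_t+\gamma/2)^2-\partial_x^2$ with zero data at $t_0$
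is
\[
Gh=\frac12\int_0^{t-t_0}e^{-\gamma r/2}\int_{x-r}^{x+r}h(x',t-r)\,dx'\,dr .
\]
It satisfies
\begin{equation}
\begin{split}
(\partial_t+\tfrac12\gamma\pm\partial_x)Gh
&=\int_0^{t-t_0}e^{-\gamma r/2}h(x\pm r,t-r)\,dr,\\
G(h_t)&=\partial_tGh-\tfrac12e^{-\gamma(t-t_0)/2}
\int_{|x'-x|<t-t_0}h(x',t_0)\,dx'.
\end{split}\label{green}
\end{equation}
Put $z=-G\,N(u)$ and apply (\ref{parts}) with $p=u^k$. For $|x-x'|\le r$ we
have
$e^{-\gamma(r+|x'|)/2}\le e^{-\gamma|x|/4}e^{-\gamma(r+|x'|)/4}$. Thus
(\ref{ubound}), (\ref{fast}) and (\ref{green}) give
\begin{equation}
|z(x,t)|\le C\,\Omega^{-1}e^{-\gamma|x|/4}\qquad(t\ge t_0). \label{z}
\end{equation}
The energy of $z$ is finite, although it need not be small. The remainder
$y=u-\psi-z$ has finite energy and solves exactly the averaged equation
\begin{equation}
y_{tt}-y_{xx}+\gamma y_t+my+\Pi(\psi,y)=g_0+g_1, \label{yeq}
\end{equation}
where
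\[
\Pi(\psi,y)=(\tfrac32\psi^2-\tfrac12)y+\tfrac32\psi y^2+\tfrac12y^3,\qquad
g_1=(\tfrac14\gamma^2-m)z+\Pi(\psi,y)-\Pi(\psi,y+z).
\]
Since $|g_1|\le C|z|$, for $\Omega\ge\Omega_0(a)$ we have $|g_0+g_1|\le Q_1$.
Here $Q_1=Q+K/(1+|x|)\in L^2$ does not depend on $a$.

We turn to the {\it global relaxation of the averaged field}. Let
$\vartheta\equiv1$. We will show that eventually $|y|\le\varepsilon/2$ if $a$
is large. Multiplication of (\ref{yeq}) by $y_t+\frac12\gamma y$ gives
\[
e_t-j_x=-\gamma D+(\tfrac12\psi_t-\tfrac34\gamma\psi)y^3
+\left[g_0+g_1-(\tfrac32\psi^2-\tfrac12)y\right](y_t+\tfrac12\gamma y),
\]
where now
\begin{gather*}
D=\tfrac12(y_t^2+y_x^2+my^2)+\tfrac14y^4,\qquad j=y_x(y_t+\tfrac12\gamma y),\\
e=D-\tfrac18y^4+\tfrac12\psi y^3+\tfrac12\gamma(yy_t+\tfrac12\gamma y^2).
\end{gather*}
So (\ref{local}) holds with $Q_1$ in place of $Q$ and with $C_0=K$. Eventually
\begin{equation}
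\sup_{x_0}\int_{x_0}^{x_0+1}\left[y_t^2+y_x^2+(1+m)y^2\right]dx\le K,\qquad
|y|\le K(1+m)^{-1/4}. \label{ybound}
\end{equation}
The second bound follows from the first, because
$\sup y^2\le\int(y^2+2|yy_x|)\,dx$ on a unit interval. It shows that
$|y|\le Ke^{-\gamma L/8}$ for $|x|\le L/2$.

It remains to consider $x\ge L/2$, since the reflection
$(x,y,\psi)\to(-x,-y,-\psi)$ takes care of the other side. Let $\xi(x)$ be a
fixed smooth function of $x/L$ that rises from $0$ for $x\le L/4$ to $1$ for
$x\ge L/2$. In the variable $X=x-L$, the function $w=\xi y$ obeys the bounds
(\ref{ybound}) with $m=\mu$, and it solves
\begin{equation}
w_{tt}-w_{XX}+\gamma w_t+\mu w+\Pi(U,w)=h, \label{weq}
\end{equation}
where
\[
h=\xi(g_0+g_1)-2\xi'y_x-\xi''y+[\Pi(U,\xi y)-\xi\Pi(U,y)]
+\xi[\Pi(U,y)-\Pi(\psi,y)].
\]
The left side of (\ref{weq}) no longer contains $a$. By (\ref{ybound}),
\[
\|h\|\le\|\xi Q_1\|+KL^{-1/2}+KL^{1/2}e^{-\gamma L/4}+K\|\xi(\psi-U)\|,
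\]
which tends to zero as $a\to\infty$, uniformly in time. Note that
\begin{equation}
\Pi(U,w)=\tfrac12(U^2-1)w+\tfrac12w(w+U)(w+2U). \label{factor}
\end{equation}
The energy of Eq.~(\ref{weq}) is therefore positive, and it obeys a simple
balance:
\begin{equation}
H=\tfrac12\|w_t\|^2+\tfrac12\mathcal B(w)+\tfrac18\int w^2(w+2U)^2dX,\qquad
H'\le-\tfrac12\gamma\|w_t\|^2+\frac{\|h\|^2}{2\gamma}. \label{H}
\end{equation}

We have to exclude that the field gets stuck at a positive value of $H$, for
example with an antisoliton trapped at the wall. Let
$\varepsilon_0=\min\{\frac12,\sqrt{f/A}\}$. We claim that there is $\eta_0>0$,
independent of $a$ and of the solution, such that on every unit time interval
$\Delta$ on which (\ref{ybound}) holds
\begin{equation}
\int_\Delta\|w_t\|^2dt\le\eta_0\ \text{ and }\ \sup_\Delta\|h\|^2\le\eta_0
\quad\Longrightarrow\quad |w|\le\varepsilon_0\ \text{ on }\
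\mathbb R\times\Delta. \label{claim}
\end{equation}

Suppose the contrary. Then there is a sequence $w_n$ on $\Delta=[0,1]$ for
which both quantities on the left tend to zero while
$\sup|w_n|>\varepsilon_0$. Let $X_n$ be the largest point where
$\max_t|w_n|=\varepsilon_0$. It exists because $w_n$ is continuous in time with
values in $H^1$, and it is bounded below by (\ref{ybound}). The same bounds
make the $w_n$ uniformly bounded and equicontinuous. We pass to a subsequence
along which $X_n$ converges or tends to $+\infty$, and in the latter case we
translate by $X_n$. A further subsequence converges locally uniformly to a
bounded static solution $w\not\equiv0$ of
\begin{equation}
w''=\mu w+\Pi(U,w),\qquad |w|\le\varepsilon_0\ \text{ for large }X.
\label{static}
\end{equation}
If $X_n\to+\infty$, then $\mu$ and $U$ are replaced here by $0$ and $A$.

Equation (\ref{static}) has the form $w''=k(X)w$, with
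$\liminf_{X\to+\infty}k\ge\frac32A^2-\frac12-\frac34A>0$. By the maximum
principle $w$ decays exponentially at $+\infty$, and then so does $w'$. If
$\mu=e^{-\gamma X}$, then $k\to+\infty$ at $-\infty$, and there $w$ and $w'$
decay faster than any exponential. The primitive of $\Pi(A,w)$ is
\[
P(w)=\tfrac18w^2\left[(w+2A)^2+2(A^2-1)\right]\ge\tfrac14(A^2-1)w^2 .
\]
There are three possibilities, and each leads to a contradiction.

First, let $\mu=0$ and $U=A$. Then $\frac12w'^2=P(w)$. A nonzero solution never
vanishes and satisfies $|w'|\ge\sqrt{f/A}\,|w|$. It is therefore monotone and
unbounded at $-\infty$, which is impossible.

Second, let $\mu=e^{-\gamma X}$ and $U=A$. The function
$\frac12w'^2-P(w)-\frac12\mu w^2$ vanishes at both infinities and has
derivative $\frac12\gamma\mu w^2$. Hence $w\equiv0$.

Third, let $\mu=e^{-\gamma X}$ and let $U$ be the wall. Then $v=U+w$ solves the
differential equation (\ref{wall}) with the same limits at infinity. Suppose
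that $v$ has zeros, and let $X_1$ be the largest one. Since $v''(X_1)=-f<0$, we
must have $v'(X_1)>0$. For $s>0$ put $v_\pm(s)=\pm v(X_1\pm s)$, so that
$v_+>0$. The equation gives
\[
\left[v_+^2\Big(\frac{v_-}{v_+}\Big)'\right]'
=[\mu(X_1-s)-\mu(X_1+s)]v_-v_+ +\tfrac12v_-v_+(v_-^2-v_+^2)+f(v_-+v_+).
\]
As $s\to0$ the bracket on the left tends to $0$ and $v_-/v_+\to1$. The right
side is positive for small $s$, where it equals $2fv'(X_1)s+o(s)$. It stays
positive as long as $v_-\ge v_+$. Thus $v_-/v_+$ increases for all $s$, which
contradicts $v_-\to0$ and $v_+\to A$. So $v>0$, and we can argue as in the
uniqueness theorem for positive solutions of Ref.~\cite{Brezis}. Multiplying
(\ref{static}) by $w$ and using (\ref{factor}), we get
$\mathcal B(w)+\frac12\int w^2v(v+U)\,dX=0$. Again $w\equiv0$. This proves
(\ref{claim}).

Now take any $\eta\in(0,\eta_0]$, and take $a$ so large that eventually
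$\|h\|^2\le\eta\min\{1,\gamma^2/2\}$. Consider an interval
$\Delta=[\tau,\tau+1]$. By (\ref{H}), $H$ grows by at most $\gamma\eta/4$
within it. If $\int_\Delta\|w_t\|^2dt>\eta$, then
$H(\tau+1)\le H(\tau)-\gamma\eta/4$. Otherwise $|w|\le\varepsilon_0$ by
(\ref{claim}). In this second case we multiply (\ref{weq}) by $\chi^2w$, where
$\chi=\sin\pi(t-\tau)$, and integrate. Using (\ref{form}), (\ref{factor}) and
$(w+U)(w+2U)\ge-w^2/8$, we find
\[
\tfrac12\int_\Delta\chi^2\mathcal B(w)\,dt\le
\int_\Delta\left[\|w_t\|^2+K\chi\|w\|\,(\|w_t\|+\|h\|)\right]dt .
\]
With (\ref{form}) this gives $\int_\Delta\chi^2\mathcal B(w)\,dt\le K\eta$,
and hence $\int_\Delta\chi^2H\,dt\le K\eta$. So $H\le K\eta$ somewhere in
$\Delta$, and $H(\tau+1)\le K\eta$.

Since $H\ge0$, the second case occurs after at most $1+4H/(\gamma\eta)$
consecutive intervals, where $H$ is the starting value. From then on, each
interval either lowers $H$ or ends with $H\le K\eta$. Thus eventually
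$\sup_Xw^2\le KH\le K\eta$. Choosing $\eta$ small we obtain
$|y|\le\varepsilon/2$ on the whole line. Together with (\ref{z}), this proves
(\ref{track}).

The last step is the {\it contraction}. We may take $\varepsilon$ as small as
we wish. Let $V=m-\frac12+\frac32\psi^2$. Since $f/U+U^2\ge\Gamma_*$ for every
$U>0$, inequality (\ref{form}) gives
$-\partial_X^2+\mu-\frac12+\frac32U^2\ge\Gamma_*$. Take smooth functions of
$x/L$ with $\xi_-^2+\xi_0^2+\xi_+^2=1$, where $\xi_0$ is supported in
$|x|\le L/2$ and $\xi_\pm$ in $\pm x\ge L/4$. Then
\[
\|Y_x\|^2=\sum_i\|(\xi_iY)_x\|^2-\sum_i\|\xi_i'Y\|^2,\qquad |\xi_i'|\le K/L .
\]
On the support of $\xi_0$ we have $V\ge e^{\gamma L/2}-\frac12$. On the
supports of $\xi_\pm$ the difference $\psi^2-U^2(|x|-L)$ tends uniformly to
zero. Therefore, as $a\to\infty$,
\begin{equation}
-\partial_x^2+V\ge\Gamma_*-o(1),\qquad |V_t|\le o(1)\,(1+m), \label{gap}
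\end{equation}
uniformly in time. The second bound follows from $|\psi_t|\le K/(1+|x|)$.

Choose $\kappa<\kappa_1<\kappa_2$, with $\kappa_2$ still satisfying
(\ref{rate}), and consider the linear equation
\begin{equation}
Y_{tt}-Y_{xx}+\gamma Y_t+(V+\nu)Y=g,\qquad |\nu(x,t)|\le K\varepsilon .
\label{lin}
\end{equation}
By (\ref{gap}), for large $a$ the functional
\[
\mathcal E=\tfrac12\int\left\{(Y_t+\kappa_2Y)^2+Y_x^2
+[V-\kappa_2(\gamma-\kappa_2)]Y^2\right\}dx
\]
is at least $K^{-1}\int[Y_t^2+Y_x^2+(1+m)Y^2]\,dx$. Since
$\gamma-\kappa_2\ge\kappa_2$, differentiation gives
\[
\mathcal E'\le-2\kappa_2\mathcal E+\tfrac12\int V_tY^2dx
+\int(g-\nu Y)(Y_t+\kappa_2Y)\,dx
\le-2\kappa_1\mathcal E+\|g\|\sqrt{2\mathcal E},
\]
provided that $\varepsilon$ is small and $a$ is large. Hence, for $t\ge t_1$,
\begin{equation}
\|Y(t)\|_E\le Ce^{-\kappa_1(t-t_1)}\|Y(t_1)\|_E
+C\int_{t_1}^te^{-\kappa_1(t-s)}\|g(s)\|\,ds. \label{decay}
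\end{equation}

Let $t_1$ be a time after which (\ref{track}) and (\ref{ubound}) hold for two
given solutions. Their difference $d=\phi_1-\phi_2=u_1-u_2$ solves (\ref{lin})
with
\[
\nu=\tfrac12(u_1^2+u_1u_2+u_2^2)-\tfrac32\psi^2,\qquad
g=g_d\equiv-[n_1+n_2(u_1+u_2)]\,d .
\]
Split $d=Y+Z$ with $Z=Gg_d$, where $G$ now starts at $t_1$. Then $Y$ has the
same data as $d$ at $t_1$, and it solves (\ref{lin}) with
$g=(\frac14\gamma^2-V-\nu)Z$. For a finite $t_2>t_1$ write
$[p]=\sup_{t_1\le t\le t_2}e^{\kappa(t-t_1)}\|p(t)\|$, and define $[p]_E$ in
the same way. Because $\kappa<\gamma/2$, Minkowski's inequality applied to the
formula for $G$ and to (\ref{green}) gives
\begin{equation}
[Gh]_E+[G(h_t)]\le K[h]. \label{Gnorm}
\end{equation}
We obtain three estimates:
\[
[Y]_E\le C\|d(t_1)\|_E+C[Z],\qquad [Z]_E\le C([Y]+[Z]),\qquad
[Z]\le C\Omega^{-1}[d]_E .
\]
The first follows from (\ref{decay}), and the second from (\ref{Gnorm}) and
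$|g_d|\le C|d|$. For the third we use (\ref{Gnorm}) and (\ref{parts}) with
$p=d$ and $p=(u_1+u_2)d$. In both cases (\ref{ubound}) and
$\sup|d|\le\|d\|_E$ give $\|p\|+\|e^{-\gamma|x|/2}p_t\|\le C\|d\|_E$.

Together the three estimates yield
$[d]_E\le C\|d(t_1)\|_E+C\Omega^{-1}[d]_E$. For large $\Omega$ the last term is
absorbed, and we let $t_2\to\infty$. On $[0,t_1]$ the difference solves a
linear wave equation with a bounded potential, so Gronwall's inequality
applies. This proves (\ref{contr}) and completes the proof of (I) and (II).

We now prove (III). Fix any $\kappa$ satisfying (\ref{rate}), and take
$\varepsilon$ and $a$ as in the proof of (II). Up to the time $T$ the burst
coincides with the permanent control. Since $g_0=0$, the function $y$
eventually solves (\ref{lin}) with $\nu=\frac32\psi y+\frac12y^2$ and $g=g_1$.
By (\ref{z}) and (\ref{decay}), if $T$ is large enough then
$\|y(T)\|_E\le C/\Omega$ for all the initial states of the given set.

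For $t\ge T$, Eqs.~(\ref{z}) and (\ref{yeq}) remain valid, and
$\sup_xm\le Ce^{-\gamma(t-T)}$ is integrable in time. We regard (\ref{yeq}) as
the equation linearized about $\psi$, with the force $g_1-(m+\nu)y$. As long as
$M_0\sup|\nu|\le\kappa_0/2$, the Duhamel formula and Gronwall's inequality give
\begin{equation}
\|y(t)\|_E\le Ce^{-\kappa_0(t-T)/2}\|y(T)\|_E
+C\int_T^te^{-\kappa_0(t-s)/2}\|z(s)\|\,ds\le C/\Omega . \label{after}
\end{equation}
For large $\Omega$, continuity shows that the condition on $\nu$ never fails.

The functions $W$ and $N(u)$ vanish for $|x|<t-T-2$. Hence $\|W\|_E$ and
$\|N(u)\|$ decay exponentially. So does $\|z\|_E$ by (\ref{Gnorm}), and so does
$\|y\|_E$ by (\ref{after}). Thus $\phi-\psi=W+z+y$ tends to zero in the energy
norm, uniformly on the given set. Finally, the linear stability of $\psi$ and
the Duhamel formula imply that, for $F_c=0$, $\psi$ attracts exponentially a
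neighborhood whose radius is independent of the starting time. We take for $T'$
a time at which all our solutions are in this neighborhood. This proves (III).

The bound $\gamma/2$ in (\ref{rate}) cannot be improved. For any additive
nonfeedback control, two solutions of the linearized equation satisfy
\[
\int(d_1\partial_td_2-d_2\partial_td_1)\,dx=\mathrm{const}\cdot e^{-\gamma t}.
\]
So the largest Lyapunov exponent of every trajectory is at least $-\gamma/2$.
On the other hand, the contraction argument with $u_1=u_2$ applies to the
linearized equation, and shows that under our control this exponent is at most
$-\kappa$. If $\gamma^2\le4\Gamma_*$, every $\kappa<\gamma/2$ is allowed. This
is the case for the chaotic example of Ref.~\cite{GMRG}, where $\gamma=0.1$,
$A=1.5$ and $\Gamma_*\approx1.81$.

Nor can (\ref{contr}) be obtained in general with a weak force. Let $q=0$, and
suppose that there are two linearly stable static solitons, as in a bistable
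potential. By the Duhamel formula, a solution that starts at one of them stays
near it under any force that is uniformly small in $L^2$. By (\ref{ueq}), the
same is true of $u$ under a point control with small $a$, at any frequency. The
two solutions therefore never merge.

Our results have other limits too. We have not computed $a_0$ and $\Omega_0$,
and the constant $\eta_0$ comes from a compactness argument. In (I) the core of
the soliton is flattened over a length of about $2L$. Statement (II) removes
this deformation, and (III) removes the ripple $W$ as well. Spatially uniform
drives and white noise lie outside (\ref{hyp}), so we make no claim about the
stochastic resonance reported in Ref.~\cite{GMRG}.

The control of soliton chaos has been developed in several directions since
Ref.~\cite{GMRG}. The closest work is Ref.~\cite{Gonzalez03}, which extends GR
to other field equations and adds the requirement that the GR solution be
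asymptotically stable. That is a local property, and (III) supplies the passage
from it to arbitrary bounded sets of initial states. The Melnikov analyses of
Refs.~\cite{Martinez,Rothos1} concern collective coordinates. For a driven
$\phi^4$ equation on a bounded domain, Ref.~\cite{Rothos2} obtains periodic
solutions under small forcing. In the mathematical theory of localized control,
Ref.~\cite{Ammari} stabilizes solutions of a damped wave equation locally and
by feedback. The global results of Ref.~\cite{Joly} for wave equations and of
Ref.~\cite{Shirikyan} for the Burgers equation use controls that are chosen for
the given initial state. In (I) and (II) a single signal serves all initial
states and all the drives allowed by (\ref{hyp}).

The idea that a fast vibration changes the effective potential goes back to
Kapitza \cite{Kapitza}, and it is the basis of vibrational control
\cite{Bellman}. Through formal averaging it has been applied to chaotic
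oscillators \cite{KRB} and to kinks under spatially uniform fast forces
\cite{KGP,Alvarez}. Rigorous averaging of the attractors of damped wave
equations is studied in Ref.~\cite{Zelik}. The slow force in (II) is in the
spirit of entrainment control \cite{Jackson}. What we add is the use of a
radiated wave to carry the vibration away from one point, the identity
(\ref{ident}), which rules out resonant states of large amplitude, and the
global analysis of the wall. We know of no earlier proof that a localized
nonfeedback force entrains all the solutions of a driven soliton equation of
this type.

To conclude, the spatial extension of the system can itself be used for
control. The medium transports the control signal, and the nonlinearity
converts it into a force $-m(u-\psi)$ that has the form of a feedback, although
nothing is measured.

\begin{thebibliography}{99}
\bibitem{Kivshar89} Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys.
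{\bf 61}, 763 (1989).

\bibitem{Gonzalez92} J. A. Gonz\'alez and J. A. Ho\l yst, Phys. Rev. B
{\bf 45}, 10338 (1992).

\bibitem{Braiman} Y. Braiman and I. Goldhirsch, Phys. Rev. Lett. {\bf 66},
2545 (1991).

\bibitem{Chacon} R. Chac\'on, Phys. Rev. Lett. {\bf 77}, 482 (1996).

\bibitem{GMRG} J. A. Gonz\'alez, B. A. Mello, L. I. Reyes and L. E. Guerrero,
Phys. Rev. Lett. {\bf 80}, 1361 (1998); arXiv:patt-sol/9905004.

\bibitem{Gallay} Th. Gallay and S. Slijep\v cevi\'c, J. Dynam. Differential
Equations {\bf 13}, 757 (2001).

\bibitem{Morawetz} C. S. Morawetz, Proc. R. Soc. London A {\bf 306}, 291
(1968).

\bibitem{Brezis} H. Brezis and L. Oswald, Nonlinear Anal. {\bf 10}, 55 (1986).

\bibitem{Gonzalez03} J. A. Gonz\'alez, A. Bellor\'{\i}n, L. I. Reyes,
C. V\'asquez and L. E. Guerrero, Europhys. Lett. {\bf 64}, 743 (2003);
arXiv:nlin/0310026.

\bibitem{Martinez} P. J. Mart\'{\i}nez and R. Chac\'on, Phys. Rev. Lett.
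{\bf 93}, 237006 (2004).

\bibitem{Rothos1} V. M. Rothos, arXiv:2605.24745 (2026).

\bibitem{Rothos2} V. M. Rothos, arXiv:2606.20614 (2026).

\bibitem{Ammari} K. Ammari, T. Duyckaerts and A. Shirikyan, arXiv:1211.7202
(2012).

\bibitem{Joly} R. Joly and C. Laurent, arXiv:1209.2605 (2012).

\bibitem{Shirikyan} A. Shirikyan, arXiv:1606.07752 (2016).

\bibitem{Kapitza} P. L. Kapitza, Zh. Eksp. Teor. Fiz. {\bf 21}, 588 (1951).

\bibitem{Bellman} R. Bellman, J. Bentsman and S. M. Meerkov, J. Optim. Theory
Appl. {\bf 46}, 421 (1985).

\bibitem{KRB} Yu. S. Kivshar, F. R\"odelsperger and H. Benner, Phys. Rev. E
{\bf 49}, 319 (1994).

\bibitem{KGP} Yu. S. Kivshar, N. Gr\o nbech-Jensen and R. D. Parmentier,
Phys. Rev. E {\bf 49}, 4542 (1994).

\bibitem{Alvarez} R. Alvarez-Nodarse, N. R. Quintero and F. G. Mertens,
Phys. Rev. E {\bf 90}, 042916 (2014).

\bibitem{Zelik} S. Zelik, Proc. R. Soc. Edinburgh A {\bf 136}, 1053 (2006).

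\bibitem{Jackson} E. A. Jackson, Phys. Lett. A {\bf 151}, 478 (1990).
\end{thebibliography}
\end{document}
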